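\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title{On the Counterexamples to Brouwer's Connectivity Conjecture for Strongly Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of a theorem of Cioab\u{a}, Kim and Koolen. They showed that the triangular graphs $T(m)$, the symplectic graphs $Sp(2r,q)$ and the quadric graphs $O^{\pm}(2r,2)$ violate a conjecture of Brouwer, and they found how many vertices must be deleted to split each of these graphs into non-singleton components.

Our proof uses no eigenvalues and has no exceptional small cases. It rests on the fact that distinct components have disjoint supports in the triangular graphs and span orthogonal subspaces in the other graphs. In all four families, it shows that the optimal sets are exactly the neighborhoods of lines. For $O^{-}(2r,2)$, this answers a question of the same authors.
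\end{abstract}

\section{Introduction}\label{sec:intro}

A strongly regular graph with parameters $(v,k,\lambda,\mu)$, or $(v,k,\lambda,\mu)$-SRG, is a non-complete $k$-regular graph on $v$ vertices in which two distinct vertices have $\lambda$ common neighbors when they are adjacent and $\mu$ when they are not. We refer to \cite{BVM} for background. For a set $X$ of vertices, $N(X)$ consists of the vertices outside $X$ that have a neighbor in $X$.

By a theorem of Brouwer and Mesner \cite{BM}, at least $k$ vertices must be deleted to disconnect a connected $(v,k,\lambda,\mu)$-SRG, and only vertex neighborhoods achieve this bound. Brouwer and Koolen \cite{BK} obtained the analogue for distance-regular graphs. To exclude vertex neighborhoods, call a set $S$ of vertices of $G$ a {\em restricted cut} if $G\setminus S$ is disconnected and has no isolated vertex, and write $\kappa_2(G)$ for the least size of a restricted cut. The neighborhood of an edge has $2k-\lambda-2$ vertices, which suggests the following.

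\begin{conj}[Brouwer \cite{Br}]
Every restricted cut of a connected $(v,k,\lambda,\mu)$-SRG has at least $2k-\lambda-2$ vertices.
\end{conj}

Cioab\u{a}, Kim and Koolen \cite{CKK} disproved this using point graphs of $\Delta$-spaces. Hall's classification of copolar spaces \cite{Hall} led them to the graphs $T(m)$ with $m\geq 6$, $Sp(2r,q)$ with $r\geq 2$, and $O^{+}(2r,2)$ and $O^{-}(2r,2)$ with $r\geq 3$. Each of these has distinguished cliques of size $q+1$, called lines, where $q=2$ outside the symplectic family. The main result of \cite{CKK} is that each such graph $G$ satisfies
\begin{equation}\label{main}
\kappa_2(G)=2k-\lambda-q-1<2k-\lambda-2,
\end{equation}
and that in the first three families the smallest restricted cuts are the neighborhoods of lines. Describing the smallest restricted cuts of $O^{-}(2r,2)$ is posed there as an open problem.

The same paper confirms the conjecture for several other classes of graphs; those are separate results and are not our subject. Further work in that direction is due to Cioab\u{a}, Koolen and Li \cite{CKL}, who treated the range $\max(\lambda,\mu)\leq k/4$, and to Zhang and Li \cite{ZL}, who extended it to $\max(\lambda,\mu)<k/2$ and found the sharp bound $2k-\lambda-3$ for primitive graphs with $\lambda<k/2$. These theorems do not reach the four families above, where $\lambda\geq k/2$, and the only proof of \eqref{main} known to us is the original one.

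The work in \eqref{main} lies in the lower bound. For $T(m)$, the proof in \cite{CKK} combines an analysis of cliques with five systems of disjoint paths. For the other graphs, it handles small components by counting and large ones by the eigenvalue inequality of Haemers \cite{H} and Helmberg, Mohar, Poljak and Rendl \cite{HMPR}. Each family needs its own estimates, and $Sp(4,q)$ and $O^{-}(6,2)$ are done separately.

In this paper, we prove \eqref{main} and determine the smallest restricted cuts in all four families. For $T(m)$ we count the edges leaving a set of vertices of $K_m$. For the other graphs, the point is that some component spans a subspace of dimension at most $r$, which holds too few vertices to improve on a line. Apart from linear algebra, we quote only the standard parameters of the graphs.

Section~\ref{sec:delta} gives the construction of small cuts. Sections~\ref{sec:triangular}, \ref{sec:symplectic} and \ref{sec:quadric} treat the triangular, symplectic and quadric graphs in turn, and Section~\ref{sec:final} contains some remarks.

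\section{Disconnecting sets from $\Delta$-spaces}\label{sec:delta}

The constructions in this section are those of \cite[Section 3]{CKK}. We prove them here to keep the paper self-contained.

Call a clique $\ell$ of size $s+1\geq 3$ a {\em $\Delta$-clique} if each vertex of $N(\ell)$ is adjacent to at least $s$ vertices of $\ell$. No vertex of $N(\ell)$ can then miss two vertices of $\ell$, so
\begin{equation}\label{edge}
\ell\cup N(\ell)=N(x)\cup N(y)\qquad\text{for all distinct } x,y\in\ell.
\end{equation}

\begin{lem}\label{upper}
Let $\ell$ be a $\Delta$-clique of size $s+1$ in a connected $(v,k,\lambda,\mu)$-SRG. Then $|N(\ell)|=2k-\lambda-s-1$. If $\mu(s+1)<ks$, then $N(\ell)$ is a restricted cut.
\end{lem}
\begin{proof}
The set in \eqref{edge} has $2k-\lambda$ elements, which gives the first claim. Let $R$ be the complement of that set, and suppose that $\mu(s+1)<ks$. Then $\mu<k$, and the usual identity $k(k-\lambda-1)=\mu(v-k-1)$ gives
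\[
|R|=(v-k-1)-(k-\lambda-1)=(v-k-1)(1-\mu/k)>0.
\]
A vertex $z\in R$ is joined to $\ell$ by $\mu(s+1)$ paths of length two, and each neighbor of $z$ in $N(\ell)$ lies on at least $s$ of them. Hence $z$ has at most $\mu(s+1)/s<k$ neighbors in $N(\ell)$, and so it has one in $R$. Thus $N(\ell)$ separates $\ell$ from $R$ and isolates no vertex.
\end{proof}

A {\em $\Delta$-space} is a partial linear space in which a point off a line is collinear with no point of that line or misses at most one. If its lines have $s+1\geq 3$ points, they are $\Delta$-cliques of its point graph. By Lemma~\ref{upper}, Brouwer's Conjecture fails whenever this graph is a connected SRG with $\mu(s+1)<ks$.

Generalized quadrangles give further counterexamples. For a set $X$ of points of a quadrangle, let $X^{\perp}$ be the set of points equal to or collinear with every point of $X$. If the quadrangle has order $(s,t)$, then the complement of its point graph is strongly regular with $\mu=st(s-1)$, and for non-collinear $x$ and $y$ the set $\{x,y\}^{\perp}$ consists of $t+1$ pairwise non-collinear points (see \cite[Chapter 1]{PT}).

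\begin{prop}\label{gq}
Let $G$ be the complement of the point graph of a generalized quadrangle of order $(s,t)$ with $s,t\geq 2$. If $x$ and $y$ are non-collinear and $h=|\{x,y\}^{\perp\perp}|$, then $\kappa_2(G)\leq 2k-\lambda-h$. So $G$ is a counterexample if $h\geq 3$, and in particular if the pair $x,y$ is regular, meaning that $h=t+1$.
\end{prop}
\begin{proof}
The sets $X=\{x,y\}^{\perp}$ and $X^{\perp}\supseteq\{x,y\}$ are disjoint cliques of $G$ with no edge between them, so the remaining vertices form a restricted cut. As $X$ is the complement of $N(x)\cup N(y)$, this cut has $2k-\lambda-h$ vertices.
\end{proof}

\section{The triangular graphs $T(m)$}\label{sec:triangular}

The vertices of $T(m)$ are the pairs in $\{1,\dots,m\}$, and two distinct pairs are adjacent when they meet. This graph is a $\left(\binom{m}{2},2(m-2),m-2,4\right)$-SRG. A {\em line} consists of the three pairs inside a triple. Any other pair meets none or two of these, so lines are $\Delta$-cliques. The count below is the one that Cioab\u{a}, Koolen and Li \cite[Section 3]{CKL} use in part of their argument for block graphs of Steiner systems.

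\begin{prop}\label{triangular}
If $m\geq 6$, then $\kappa_2(T(m))=3m-9$, and the restricted cuts of this size are exactly the neighborhoods of lines.
\end{prop}
\begin{proof}
Since $3\mu=12<4(m-2)=2k$, Lemma~\ref{upper} shows that the neighborhood of each line is a restricted cut of size $2k-\lambda-3=3m-9$.

Let $S$ be any restricted cut, and let $A$ and $B$ be two components of $T(m)\setminus S$. Let $I$ be the union of the pairs in $A$ and put $i=|I|$. The pairs in $B$ avoid $I$, and each of $A$ and $B$ contains at least two pairs, so $3\leq i\leq m-3$. A pair with exactly one element in $I$ belongs to $N(A)\subseteq S$. Therefore
\[
|S|\geq i(m-i)=3m-9+(i-3)(m-3-i)\geq 3m-9.
\]
If equality holds, then $I$ or its complement is a triple, and $S$ consists of the pairs with exactly one element in that triple. This is the neighborhood of a line.
\end{proof}

\section{The symplectic graphs $Sp(2r,q)$}\label{sec:symplectic}

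Let $q$ be a prime power, let $r\geq 2$, and equip $V=\mathbb{F}_q^{2r}$ with the non-degenerate alternating form
\[
f(x,y)=\sum_{i=1}^{r}(x_{2i-1}y_{2i}-x_{2i}y_{2i-1}).
\]
From now on, $\perp$ refers to $f$. The vertices of $Sp(2r,q)$ are the $1$-dimensional subspaces $[x]$ of $V$, with $[x]$ adjacent to $[y]$ when $f(x,y)\neq 0$. This graph is strongly regular with $k=q^{2r-1}$ and $\lambda=\mu=q^{2r-2}(q-1)$ (see \cite{BVM}).

Two adjacent vertices span a $2$-dimensional subspace $L$ on which $f$ is non-degenerate. Hence $V=L\oplus L^{\perp}$, and $f$ is non-degenerate on $L^{\perp}$ as well. The $q+1$ vertices in $L$ form a clique $\ell$, called a (hyperbolic) {\em line}. For any vector $z$, the functional $f(z,\cdot)$ vanishes either on all of $L$ or on exactly one vertex of $\ell$. So lines are $\Delta$-cliques.

The next lemma gives the lower bound both here and in Section~\ref{sec:quadric}. Counting the neighbors of two or three vertices of a component and subtracting the rest of the component is a device from \cite[Lemma 5.1]{CKK} and \cite{CKL}. What we add is to choose the component by its dimension.

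\begin{lem}\label{key}
Let $G$ be an induced subgraph of $Sp(2r,q)$ that contains the whole line through each of its edges, and take all neighborhoods in $G$. Let $S$ be a restricted cut of $G$ that does not contain the neighborhood of any line of $G$. Then there are a subspace $U$ of dimension at most $r$, a line $\ell$ of $G$ with span $L\subseteq U$, and a vertex $u\in N(\ell)$ lying in $U$, such that
\begin{equation}\label{gain}
|S|\geq |N(\ell)|+|D|-|E|.
\end{equation}
Here $D$ is the set of neighbors of $u$ in $L^{\perp}$, and $E$ is the set of vertices of $G$ that lie in $U$ but not in $L$.
\end{lem}
\begin{proof}
Two components of $G\setminus S$ span orthogonal subspaces, whose dimensions add up to at most $2r$. So some component $A$ spans a subspace $U$ of dimension at most $r$. Let $\ell$ be the line through an edge of $A$.

All neighbors of vertices of $A$ lie in $A\cup S$, so $N(\ell)\subseteq A\cup S$ by \eqref{edge}. Since $N(\ell)\not\subseteq S$, we can choose $u\in N(\ell)\cap A$, and then $D\subseteq A\cup S$ too. The vertices of $D$ have no neighbor in $\ell$, so $\ell$, $N(\ell)$ and $D$ are pairwise disjoint. Thus $N(\ell)\cup D\subseteq S\cup(A\setminus\ell)\subseteq S\cup E$, and \eqref{gain} follows.
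\end{proof}

In our graphs, all neighborhoods of lines have the same size. Once we know that $|D|>|E|$, every restricted cut either contains one of these neighborhoods or is strictly larger than they are. This one inequality therefore gives the lower bound and the equality case together.

\begin{prop}\label{symplectic}
If $q$ is a prime power and $r\geq 2$, then $\kappa_2(Sp(2r,q))=q^{2r-1}+q^{2r-2}-q-1$, and the restricted cuts of this size are exactly the neighborhoods of lines.
\end{prop}
\begin{proof}
Since $\mu(q+1)=q^{2r}-q^{2r-2}<kq$, Lemma~\ref{upper} shows that the neighborhood of each line is a restricted cut of size $2k-\lambda-q-1$, which is the stated number.

It remains to check that $|D|>|E|$ in Lemma~\ref{key}. As $u$ does not lie in $L$, the vectors of $L^{\perp}$ orthogonal to $u$ form a hyperplane of $L^{\perp}$. Hence $|D|=(q^{2r-2}-q^{2r-3})/(q-1)=q^{2r-3}$. As $U$ contains both $L$ and $u$, we have $3\leq\dim U\leq r$, and so $|E|<q^r\leq q^{2r-3}=|D|$.
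\end{proof}

\section{The quadric graphs $O^{+}(2r,2)$ and $O^{-}(2r,2)$}\label{sec:quadric}

Let $q=2$ and $r\geq 3$, and identify each vertex $[x]$ with the vector $x$. Let $Q$ be one of the quadratic forms
\[
Q^{+}(x)=x_1x_2+x_3x_4+\dots+x_{2r-1}x_{2r},\qquad Q^{-}(x)=Q^{+}(x)+x_1^2+x_2^2.
\]
Both satisfy
\begin{equation}\label{polar}
Q(x+y)=Q(x)+Q(y)+f(x,y).
\end{equation}
The vectors with $Q^{\pm}(x)=1$ induce the subgraph $O^{\pm}(2r,2)$ of $Sp(2r,2)$. It is strongly regular (see \cite{BVM,GR}) with parameters
\[
v=2^{2r-1}\mp 2^{r-1},\quad k=2^{2r-2}\mp 2^{r-1},\quad \lambda=2^{2r-3}\mp 2^{r-2},\quad \mu=2^{2r-3}\mp 2^{r-1}.
\]
If $x$ and $y$ are adjacent vertices, then $Q(x+y)=1$ by \eqref{polar}. So the graph contains the whole line $\{x,y,x+y\}$, and Lemma~\ref{key} applies to it.

\begin{prop}\label{quadric}
If $r\geq 3$, then $\kappa_2(O^{\pm}(2r,2))=3(2^{2r-3}\mp 2^{r-2})-3$, and the restricted cuts of this size are exactly the neighborhoods of lines.
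\end{prop}
\begin{proof}
Since $2k-3\mu=2^{2r-3}\pm 2^{r-1}>0$, Lemma~\ref{upper} shows that the neighborhood of each line is a restricted cut of size $2k-\lambda-3$, which is the stated number.

Again it remains to check that $|D|>|E|$ in Lemma~\ref{key}. Put $n=2^{r-2}$, and write $u=a+w$ with $a\in L$ and $w\in L^{\perp}$. Because $u\in N(\ell)$, both $a$ and $w$ are non-zero. Then $a\in\ell$, so $Q(a)=Q(u)=1$, and \eqref{polar} gives $Q(w)=0$.

The set $H=\{z\in L^{\perp}: f(w,z)=1\}$ has $2^{2r-3}=2n^2$ elements, and $D$ consists of those with $Q(z)=1$. The map $z\mapsto z+w$ permutes $H$ and, by \eqref{polar}, changes the value of $Q$. Hence $|D|=n^2$.

Every coset of $L$ has a representative $z\in L^{\perp}$, and $Q(z+a)\neq Q(z)$. So at most three of the four vectors in the coset are vertices. As $U\setminus L$ is a union of at most $n-1$ cosets, $|E|\leq 3(n-1)$. Therefore $|D|-|E|\geq n^2-3n+3>0$.
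\end{proof}

Propositions~\ref{triangular}, \ref{symplectic} and \ref{quadric} together prove \eqref{main} and identify the smallest restricted cuts in all four families.

\section{Final Remarks}\label{sec:final}

Our lower bounds use only that two components of $G\setminus S$ contain an edge. The three propositions therefore remain true if other components are allowed to be singletons, as in the definition of restricted cuts in \cite{ZL}.

The proofs also describe the cuts whose size is close to the minimum. Let $r\geq 3$. By \eqref{gain}, a restricted cut that contains no neighborhood of a line exceeds the minimum size by more than $q^{2r-3}-q^{r}$ in $Sp(2r,q)$, and by at least $4^{r-2}-3\cdot 2^{r-2}+3$ in $O^{\pm}(2r,2)$. We have not tried to optimize these gaps.

\end{document}
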